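\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}

\title[The dud canard without analyticity]{The dud canard without analyticity: Uniqueness and stability of strong canard cycles in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic orbits that connect the singular Hopf bifurcation at a folded saddle-node of type II with strong canard cycles of size $\cO(1)$. Kristiansen proved that such a family exists if the vector field is analytic and the folded saddle-node is nondegenerate. We remove both hypotheses: finitely many derivatives suffice. We also prove that the family is unique and smooth, and that its parameter value lies within $\cO(\epsilon)$ of the singular one, uniformly in the amplitude. We then determine the stability along the whole family. Generically there is at most one fold, at most one torus bifurcation and at most one period doubling, and three explicit constants decide which of them occur. Near the period doubling, the rescaled return map converges to an explicit area-preserving map. This yields a second period doubling and chaotic dynamics.
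\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a planar slow-fast system, the cycles born in a singular Hopf bifurcation grow to size $\cO(1)$ within an exponentially short parameter interval. This canard explosion was analysed by blowup in \cite{DR,KS}. With two slow variables and one fast variable, the counterpart of the planar canard point is the folded saddle-node of type II \cite{SW,KW}, where an equilibrium crosses the fold of the critical manifold. It is again accompanied by a singular Hopf bifurcation \cite{Br,Gu}. Kristiansen \cite[Theorem 1.3]{K} proved that the Hopf cycles continue to cycles of size $\cO(1)$ along the strong canard. The growth is not explosive, and he named the phenomenon the dud canard.

That theorem assumes an analytic vector field and a nondegenerate transcritical bifurcation of the reduced problem, and it produces a continuous family. The $C^\infty$ and $C^k$ cases, the smoothness of the family, the stability of the cycles and their period doubling are left open in \cite{K}. We settle these questions here.

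There is earlier numerical and asymptotic work on stability. Guckenheimer and Meerkamp \cite{GM} computed folds, torus bifurcations and period doublings in a polynomial normal form. Zaks \cite{Z} observed in a FitzHugh--Nagumo-like model that the return map is almost area-preserving and that the doublings follow the conservative Feigenbaum constant. Gelfreikh and Ivanov \cite{GI} expanded the Poincar\'e map of a truncated normal form near its separatrix and derived an asymptotic formula for the first doubling. In particular, the scale $\epsilon\log(1/\epsilon)$ of that doubling is due to them. Our results concern the untruncated system and count all bifurcations on the branch, from the Hopf point to amplitudes of order one.

\subsection{Setting}
We use the normal form of \cite{KW,K},
\begin{equation}\label{fast}
\dot x=\epsilon\,(y-(1+\mu)z+F),\qquad \dot y=\epsilon\,(\tfrac12\mu+G),\qquad \dot z=f:=x+z^2+zH .
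\end{equation}
Here $F,G,H$ are functions of $(x,y,z,\epsilon,\mu)$ near the origin, with
\[
F=\cO(x,\epsilon,(|y|+|z|)^2),\qquad G=\cO(x,y,z,\epsilon),\qquad H=\cO(xz,xy,z^2,\epsilon).
\]
Our only standing assumption is that \emph{$F,G,H$ are of class $C^n$ with $n\ge16$}. Below, ``smooth'' means of class $C^8$ at least. We write $\delta=\sqrt\epsilon$ and $\ell=\log(1/\epsilon)$. With all derivatives taken at the origin, put
\begin{gather*}
\lambda=G_y+G_z,\qquad \beta=F_{zz}+\tfrac32H_{zz}-2F_x+2G_z,\\
\kappa=\tfrac12G_{zz}-G_x+G_z\left(\tfrac12F_{zz}-F_x+\lambda\right),\\
\mu_1=\lambda(2F_\epsilon+F_x-G_z+H_\epsilon)-2G_\epsilon-2G_zF_\epsilon .
\end{gather*}
The nondegeneracy condition of \cite{K} is $\lambda\ne0$.

We define the \emph{amplitude} of a periodic or singular cycle by $h=(-\min f)^{1/2}$. The singular cycles are those of \cite[Lemma 1.2]{K}, where they are labelled by the value of $\sqrt{-x}$ on the jump. The two labels differ by a near-identity reparametrization.

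\begin{lemma}\label{sing}
There is a smooth function $\overline\mu_0(h)=-\frac23\kappa h^2+\cO(h^3)$ such that, for small $h>0$ and $\mu=\overline\mu_0(h)$, a segment of the strong singular canard and a fast jump form a singular cycle $\Gamma_{0,h}$ of amplitude $h$.
\end{lemma}

This is proved again in Sections \ref{sec:together} and \ref{sec:complete}. We denote by $I_\pm(h)=\pm2h^2+\cO(h^3)$ the integrals of $f_z$, with respect to the slow time $\epsilon t$, over the repelling ($+$) and attracting ($-$) parts of $\Gamma_{0,h}$.

We call a periodic orbit of \eqref{fast} \emph{$c$-simple} if $\dot z$ has exactly two zeros per minimal period and, along the orbit,
\[
|\mu|<c,\qquad |(x,y,z)|<c,\qquad |y|<c\sqrt{\epsilon+|x|+z^2}.
\]
The last inequality describes a fixed neighbourhood of $\{\bar y=0\}$ in the blown-up space of \cite{K}.

Finally, let $A(E)$ be the area of $\{(Z,\xi):2Z^2+e^\xi-1-\xi\le E\}$, and put
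\begin{equation}\label{TRP}
T=2A',\qquad R=\frac A{A'},\qquad B(E)=\int_0^Ee^{-t}T(t)\,dt,\qquad P=\frac1B\int_0^ERB',\qquad \phi=\frac B{B'} .
\end{equation}
These functions do not depend on the system. To the pair $(\epsilon,h)$ we associate
\begin{equation}\label{Edef}
\sigma=h^2/\epsilon,\qquad E=2\sigma-\log(1+2\sigma).
\end{equation}

\subsection{Main results}
\begin{thm}\label{main}
There are $c,h_1,\epsilon_0,C>0$ such that the following holds for $0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item For each $h\in(0,h_1]$ there is exactly one pair $(\overline\mu(\epsilon,h),\Gamma_{\epsilon,h})$ consisting of a parameter value and a $c$-simple cycle of amplitude $h$. It depends $C^{n-1}$ on $(\epsilon,h)$.
\item As $h\to0$, the cycle shrinks to an equilibrium with a pair of nonzero imaginary eigenvalues, and $\overline\mu\to\mu_H=\epsilon\mu_1+\cO(\epsilon^{3/2})$. If $\lambda\neq0$, the pair crosses the imaginary axis with nonzero speed in $\mu$.
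\item For all $h\in(0,h_1]$,
\[
|\overline\mu-\overline\mu_0(h)|+h\,|\partial_h\overline\mu-\overline\mu_0'(h)|\le C\epsilon,\qquad d_{\rm Hausdorff}(\Gamma_{\epsilon,h},\Gamma_{0,h})\le C\sqrt\epsilon .
\]
\end{enumerate}
\end{thm}

Let $M$ be the linearized return map of $\Gamma_{\epsilon,h}$. The cycle is linearly stable if and only if $\det(I-M)>0$, $\det(I+M)>0$ and $\det M<1$. The next theorem describes all three functions.

\begin{thm}\label{stab}
The function $\det(I-M)$ has the sign of $\partial_h\overline\mu$. Consider a row of the table
\[
\begin{array}{l|c|c|l}
\text{function of }h&\text{sign as }h\to0&\text{sign at }h=h_1&\text{location of the zero}\\ \hline
\det(I-M)&\lambda\beta-4\kappa&-\kappa&P'/R'=2\kappa/(\lambda\beta)+\cO(\delta)\\
\det M-1&\lambda&\beta&R-P=-4\lambda/\beta+\cO(\delta)\\
\det(I+M)&1&\kappa&\text{see \eqref{PD}}
\end{array}
\]
whose two middle entries are nonzero. If $h_1$ and then $\epsilon_0$ are small enough, the function has the signs of these entries at the two ends of $(0,h_1]$. It has no zero if the signs agree, and exactly one zero, which is simple, if they differ. For $\kappa<0$ the zero in the third row satisfies
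\begin{equation}\label{PD}
\frac{2h^2}\epsilon=\ell+\frac12\log\ell-1+\log\frac3{\sqrt\pi|\kappa|}+o(1),\qquad \overline\mu=\frac{|\kappa|}3\,\epsilon\ell\,(1+o(1)).
\end{equation}
Moreover, if $\kappa\ne0$, every cycle with $\epsilon\ell\le h^2\le h_1^2$ is a saddle. Its multipliers $m_\pm$ both have the sign of $\kappa$, and $\epsilon\log|m_\pm|=I_\pm(h)+\cO(\epsilon\ell)$.
\end{thm}

The zero in the first row is a fold and the zero in the third row is a period doubling. At the zero in the second row, a complex pair of multipliers crosses the unit circle if $\partial_h\overline\mu>0$; if $\partial_h\overline\mu<0$, the cycle is a neutral saddle. For example, if $\lambda,\beta,\kappa<0$, the cycles are stable from the Hopf point up to \eqref{PD}, and are saddles beyond it.

To describe the dynamics near \eqref{PD}, we parametrize the branch by
\begin{equation}\label{kdef}
k=-\tfrac13\sqrt{2\pi}\,\kappa\,\epsilon\,T(E)\,e^{E+1}.
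\end{equation}

\begin{thm}\label{limit}
Let $\kappa\ne0$. There are coordinates $(q,p)$ on a section of $\Gamma_{\epsilon,h}$ in which the return map at $\mu=\overline\mu(\epsilon,h)$ converges, as $\epsilon\to0$ with $k$ fixed, to the area-preserving map
\[
\cP_k(q,p)=(q+p-k\log q,\ p-k\log q).
\]
The convergence is in $C^4$ on compact subsets of $\{(q,p,k):q>0,\ q+p>k\log q,\ k\kappa<0\}$. If $\kappa<0$, then:
\begin{enumerate}
\item The period doubling occurs at $k=4+o(1)$, and the doubled cycles branch off quadratically towards larger $k$. One of their multipliers passes through $-1$ at $k=k_2+o(1)$, where $k_2\approx4.44$.
\item For each large fixed $k$ and all small $\epsilon$, the return map has a compact invariant set of positive topological entropy.
\end{enumerate}
\end{thm}

\subsection{Overview}
As in \cite{SW,K}, we scale $x=r^2\bar x$, $y=r\bar y$, $z=r\bar z$, $\epsilon=r^2\eta$ and $\bar t=rt$. This gives
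\begin{equation}\label{scaled}
\dot{\bar x}=\eta(\bar y-(1+\mu)\bar z+r\bar F),\qquad \dot{\bar y}=\eta(\tfrac12\mu+r\bar G),\qquad \dot{\bar z}=\bar x+\bar z^2+r\bar z\bar H .
\end{equation}
The functions $\bar F=F/r^2$, $\bar G=G/r$ and $\bar H=H/r^2$ are $C^{n-2}$, also at $r=0$, and vanish at $\bar x=\bar y=\bar z=\eta=0$. For $\eta=1$ and $r=\delta$ we call the variables $(X,Y,Z)$ and denote time derivatives by a prime. Throughout, $w=\dot z/\epsilon$ and $\Sigma=\{\ddot z=0\}$.

Section \ref{sec:small} treats bounded $\sigma$. We regard $\mu$ as an unknown and divide by the size of the orbit, as in \cite{CR}. No slow manifold through the Hopf point is needed, and this removes both analyticity and the condition $\lambda\ne0$. Section \ref{sec:inter} treats large $\sigma$. Following \cite{K}, we flow a point of the jump forwards and backwards. We cross the fold by a boundary value problem with a gap, in the spirit of Lin's method \cite{Lin}, in a norm that makes the solution smooth in $r$ uniformly in $\eta$. The Melnikov expansions of Section \ref{sec:small} then extend to the whole branch. The three theorems are proved in Sections \ref{sec:complete}--\ref{sec:limit}.

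\section{Existence of small periodic orbits}\label{sec:small}
\subsection{The layer problem}
For $\delta=\mu=0$, the variable $Y$ is constant. With $u=1-2w=1-2X-2Z^2$ we have
\begin{equation}\label{layer}
Z'=\tfrac12(1-u),\qquad u'=2Zu-2Y .
\end{equation}
Let $Y=0$. The orbits in $u\le0$ are unbounded. In $u>0$ the system is Hamiltonian in $(Z,\log u)$, with Hamiltonian $E/2$, where $E=2Z^2+u-1-\log u$. The level $E>0$ is a closed orbit of period $T(E)$. On it, $w$ has two simple zeros and a unique nondegenerate minimum $-\sigma$, which is related to $E$ by \eqref{Edef}. The time averages over this orbit satisfy
\begin{equation}\label{avg}
\langle Z^2\rangle=-\langle X\rangle=R/4,\qquad \langle u^{-1}-1\rangle=\phi .
\end{equation}
Indeed, $\langle Z'\rangle=0$ and $\oint4Z^2dt=\oint2Z\,d\log u=2A$. By Green's formula,
\[
e^{-E}\oint(u^{-1}-1)\,dt=2\oint e^{1-u-2Z^2}dZ=2\iint e^{1-u-2Z^2}dZ\,du=B .
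\]
For general $Y$ we have $E'=2Y(u^{-1}-1)$. By \eqref{avg}, the change of $E$ over one revolution therefore has $Y$-derivative $2T\phi$ at $Y=0$.

The following is proved in Appendix \ref{app}.

\begin{proposition}\label{mono}
The ratio $Q=P'/R'$ satisfies $Q(0)=\frac12$, $Q'<0$ on $(0,\infty)$, and $Q(\infty)=0$. Moreover $\frac12\le R'\le1$, so that $(R-P)'\ge\frac14$, and $0<T'/T\le1/(2E)$. As $E\to\infty$, we have $R'\to\frac23$, $T\sim2\sqrt{2E}$ and $B\to e\sqrt{2\pi}$.
\end{proposition}

\subsection{A branch through the Hopf point}
Fix any $\sigma_0>0$. For $\delta=\mu=0$ we have $w'=(2w-1)Z+Y$. Hence, for $\sigma\in[-\frac14,\sigma_0]$ and small $(Y_0,\mu,\delta)$, there is a unique point $\omega\in\Sigma$ with $w=-\sigma$, $Y=Y_0$ and $Z$ small.

For $\sigma=0$ this point is an equilibrium exactly when $Y'=0$. This equation defines a smooth function $\mu=\mu_e(Y_0,\delta)=\cO(\delta)$. Put $\mu=\mu_e+\sigma\nu$. Then, for bounded $\nu$,
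\begin{equation}\label{nu}
Y'(\omega)=\sigma\left(\tfrac12\nu+\cO(\delta)\right).
\end{equation}
Let $\varphi^t$ denote the flow. The function
\[
D(t,Y_0,\nu;\sigma,\delta)=\sigma^{-1}(\varphi^t(\omega)-\omega)
\]
extends smoothly to $\sigma=0$, because $\omega$ is then an equilibrium.

\begin{proposition}\label{small}
For $\sigma\in[-\frac14,\sigma_0]$ and small $\delta\ge0$, the equation $D=0$ has exactly one solution $(t,Y_0,\nu)$ within a fixed small distance of $(T(E),0,0)$. It is smooth in $(\sigma,\delta)$. For $\sigma,\delta>0$ it gives a cycle of amplitude $h=\delta\sqrt\sigma$ on which $w$ has exactly two zeros, both simple, and $Y,\mu=\cO(\delta)$.
\end{proposition}

\begin{proof}
Let $\delta=0$. Then $(T(E),0,0)$ is a solution, with $\omega=(-\sigma,0,0)$. The $Y$-component of $D$ is $t\nu/2$, and $\partial_tD=(0,0,-1)$ at the solution. At $\omega$ we have $\partial_XE=-4\sigma/(1+2\sigma)$ and $\partial_ZE=0$. Hence the $X$-component of $\partial_{Y_0}D$ is
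\[
-\frac{(1+2\sigma)\,T\phi}{2\sigma^2}.
\]
This is nonzero for $\sigma\neq0$. It tends to $-2\pi$ as $\sigma\to0$, since $\phi\sim E\sim2\sigma^2$. The implicit function theorem therefore applies on the whole interval.

Along the solution, $w/\sigma$ is smooth in $(t,\sigma,\delta)$ and equals $-\cos t$ for $\sigma=\delta=0$. Its zeros and its minimum are nondegenerate for $\delta=0$, so they persist.
\end{proof}

At $\sigma=0$, the function $\partial_t\partial_\sigma\varphi^t(\omega)$ is a nonconstant periodic solution of the linearization at the equilibrium, with period close to $2\pi$. The eigenvalues are close to $0$ and $\pm i$, so the latter two are purely imaginary. Along the curve of equilibria, their real part is $Y_0+\cO(\delta)$ in $C^1$, and $\partial_{Y_0}\mu_e=-2\lambda\delta+\cO(\delta^2)$. This gives the transversal crossing when $\lambda\ne0$.

\subsection{Melnikov theory}
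Put
\[
\cM(E)=\mu_1+\tfrac14(\lambda\beta P-2\kappa R),\qquad \cD(E)=\lambda+\tfrac14\beta(R-P).
\]

\begin{lemma}\label{meln}
On the branch of Proposition \ref{small}, in $C^2$ with respect to $\sigma\in[0,\sigma_0]$,
\[
\mu=\delta^2\cM(E)+\cO(\delta^3),\qquad \log\det M=\delta\,T\,\cD(E)+\cO(\delta^2).
\]
Moreover, $\partial_E\mu=\delta^2(\cM'(E)+\cO(\delta))$ uniformly for $0<\sigma\le\sigma_0$.
\end{lemma}

\begin{proof}
Both quantities are smooth in $(\sigma,\delta)$, so it suffices to find their Taylor coefficients in $\delta$ for fixed $\sigma>0$. Put $\tilde Y=Y+\delta G_zX$, $F_1=F_x-G_z$ and $G_1=G_x+G_z(F_x-\lambda)$. Since $Y,\mu=\cO(\delta)$,
\begin{align*}
X'&=\tilde Y-Z+\delta(F_1X+\tfrac12F_{zz}Z^2+F_\epsilon)+\cO(|\mu|+\delta^2),\\
\tilde Y'&=\tfrac12\mu+\delta\lambda\tilde Y+\delta^2\big(G_1X+(\kappa+G_1)Z^2+G_\epsilon+G_zF_\epsilon\big)+\cO(\delta|\mu|+\delta^3),\\
Z'&=X+Z^2+\delta(H_\epsilon Z+\tfrac12H_{zz}Z^3)+\cO(\delta^2).
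\end{align*}
Averaging the second equation gives $\mu=\cO(\delta^2)$. Hence $\tilde Y=\delta Y_1+\cO(\delta^2)$, with $Y_1$ independent of time.

The unperturbed planar system has the integrating factor $e^{2X}$. Let $\delta V$ be the first-order perturbation of the $(X,Z)$-equations. As in the planar theory \cite{KS}, periodicity and Green's formula give $\iint\operatorname{div}(e^{2X}V)\,dX\,dZ=0$ over the interior of the unperturbed cycle. The measure $e^{2X}dX\,dZ$ is a constant multiple of $e^{-E}dE\,dt$. By \eqref{avg} and \eqref{TRP}, the condition becomes
\[
2Y_1+2F_\epsilon+F_1+H_\epsilon+\tfrac14\beta P=0 .
\]
Inserting this in the average of the second equation gives the expansion of $\mu$.

The divergence of the vector field is $2Z+\delta(F_1+\lambda+H_\epsilon+\frac32H_{zz}Z^2)+\cO(\delta^2)$. Averaging the first equation shows that the mean of $2Z$ is $\delta(2Y_1+2F_\epsilon+\frac14(F_{zz}-2F_1)R)+\cO(\delta^2)$. So the mean divergence is $\delta\cD+\cO(\delta^2)$, and Liouville's formula gives the second expansion.

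For small $\sigma>0$, the cycle meets $\Sigma$ again at the maximum of $w$, where $w=-\sigma^*$ with $-2\sigma<\sigma^*<-\sigma/2$. By \eqref{nu}, and since $Y''=\cO(\delta\sigma)$, we have $Y'=\cO(\delta\sigma)$ along the cycle. So this second point also solves $D=0$ with $\nu=\cO(\delta)$. By uniqueness, $\mu$ takes the same value at $\sigma$ and $\sigma^*$. Hence $\partial_\sigma\mu=0$ at $\sigma=0$. The $\sigma$-derivative of the remainder in $\mu$ is therefore $\cO(\delta^3\sigma)$. Dividing by $dE/d\sigma\asymp\sigma$ proves the last claim.
\end{proof}

Let $\cP$ be the return map to $\Sigma$ near $\omega$, in the coordinates $(E,Y_0)$, and let
\[
J=\det\big(\partial_{Y_0}(\cP-\mathrm{id}),\ \partial_\mu\cP\big).
\]
Differentiating the fixed point equation along a branch parametrized by $E$ gives
\begin{equation}\label{cramer}
\det(I-M)=J\,\partial_E\mu .
\end{equation}
For $\delta=0$ the two columns are $(2T\phi,0)$ and $(*,T/2)$, so
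\begin{equation}\label{J0}
J=T^2\phi=Te^EB .
\end{equation}
For $0<\sigma\le\sigma_0$ and small $\delta$, the Jacobian of $D$ is invertible, so $J\neq0$. By continuity $J>0$. For $\delta=0$ the monodromy matrix is unipotent. Hence both multipliers tend to $1$ as $\delta\to0$, uniformly in $\sigma\in[0,\sigma_0]$.

\section{Existence of intermediate periodic orbits}\label{sec:inter}
We now use \eqref{scaled} with $\eta$ small. Let $\theta=(s,\bar y_0,\mu,r)$, with $s\in[\frac34,\frac54]$ and the other components small. Let $\bar\omega$ be the point of $\Sigma$ near $(-s^2,0,0)$ with $\dot{\bar z}=-s^2$ and $\bar y=\bar y_0$. It corresponds to $h=rs$ and $\sigma=s^2/\eta$. We call a function \emph{uniformly smooth} if its derivatives up to order $8$, in variables other than $\eta$, are bounded independently of $\eta$. We write $v=w-\frac12$.

\subsection{The outer arcs}
\begin{lemma}\label{outer}
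The forward orbit of $\bar\omega$ jumps to the attracting sheet and follows it up to $\bar z=-\frac12$. The backward orbit jumps to the repelling sheet and follows it down to $\bar z=\frac12$. Let $(v_\pm,\bar y_\pm)$ be the values of $(v,\bar y)$ at the end points $\bar z=\pm\frac12$.
\begin{enumerate}
\item These values, and $\eta$ times the duration and the divergence integral of each arc, are smooth in $(\theta,\eta)$. This includes $\eta=0$, where they are given by the singular orbit.
\item At $\bar y_0=\mu=r=\eta=0$ we have $v_\pm=\bar y_\pm=0$, $\partial_{\bar y_0}\bar y_\pm=1$ and $\partial_\mu\bar y_\pm=\mp(s-\frac12)$.
\item Each arc is $\cO(\eta\log(1/\eta))$-close to its singular limit and contains exactly one zero of $w$, which is simple. The minimum of $w$ on the two arcs is attained at $\bar\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the forward arc; the other is treated in reversed time. Append the two integrals to \eqref{scaled} as slow variables. This gives a $C^{n-3}$ system. We use Fenichel's theorem in the following form \cite[Theorem 9.1]{Fe}, \cite{Jo}. Near a compact normally attracting part of the critical manifold of a $C^m$ family, there are coordinates $(\xi,\zeta)$, of class $C^{m-1}$ jointly with $\eta$ and the parameters, in which
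\[
\dot\xi=\eta\, g(\xi),\qquad \dot\zeta=-\alpha(\xi,\zeta)\zeta,\qquad \alpha>0 .
\]
The orbit enters this chart after a fixed time. From then on, $\xi$ is a regular function of the slow time $\eta\bar t$ and of $(\theta,\eta)$. Once the slow time is bounded away from zero, $\zeta$ and its derivatives are exponentially small in $1/\eta$. The reduced flow crosses $\bar z=-\frac12$ transversally, so (1) follows from the implicit function theorem. The resulting class is at least $C^{n-7}$.

For $r=0$ the reduced flow is $w=((1+\mu)\bar z-\bar y)/(2\bar z)$, $d\bar y/d\bar z=\mu/(2w)$. This gives (2).

After a time $\cO(\log(1/\eta))$ we have $\zeta=\cO(\eta)$, which gives the distance estimate. On the first part of the jump, $\dot{\bar z}$ is $C^2$-close to $\bar z^2-s^2$. Once the arc has reached $\bar z=-\frac14$ it stays below this level. At any zero of $w$ there, $\ddot{\bar z}/\eta$ is close to $-\bar z>0$. This proves (3).
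\end{proof}

\subsection{Passage through the fold}
For $|\bar z|\le\frac12$ and $|v|\le\frac14$, we eliminate $\bar x$ by $\dot{\bar z}=\eta w$ and take $\bar z$ as the independent variable. Then
\begin{equation}\label{inner0}
\eta\frac{dv}{d\bar z}=\mathcal K:=\frac{2\bar zv+\bar y-\mu\bar z}{w}+r(\bar zk_1+\bar yk_2+\eta k_3),\qquad \frac{d\bar y}{d\bar z}=\frac{\frac12\mu+rk_4}{w},
\end{equation}
where the $k_i$ are $C^{n-4}$ functions of $(\bar z,\bar y,v,\eta,\mu,r)$. The remainder in $\mathcal K$ has this form because it vanishes at $\bar z=\bar y=\eta=0$.

In terms of $Z=\bar z/\sqrt\eta$ and $Y=\bar y/\sqrt\eta$, the interval becomes $|Z|\le L:=1/(2\sqrt\eta)$, and
\begin{equation}\label{inner}
v_Z=4Zv+2Y+N_1,\qquad Y_Z=N_2 .
\end{equation}
We consider pairs $U=(v,Y)$ that are continuous on each of $[-L,0]$ and $[0,L]$, and measure them and $N=(N_1,N_2)$ in the norms
\[
\|U\|=\sup|v|+\sup\frac{|Y|}{1+|Z|},\qquad \|N\|=\sup\frac{|N_1|}{1+|Z|}+\sup|N_2| .
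\]
Since $\sqrt\eta(1+|Z|)\le1$, the map $(U,\mu,r)\mapsto N$ is uniformly smooth on a fixed ball. At $(U,\mu,r)=0$ it satisfies $N=0$, $\partial_UN=0$ and $\partial_\mu N=(-2Z,1)$.

\begin{lemma}\label{linear}
For given $N$, $v_\pm\in\mathbb R$ and $j\in\mathbb R^2$, the linear system \eqref{inner} has exactly one solution with $v(\pm L)=v_\pm$ and $U(0^+)-U(0^-)=j$. The solution operator $\mathcal L(N,v_\pm,j)$ is bounded uniformly in $L\ge1$.
\end{lemma}

\begin{proof}
For $\pm Z\ge0$,
\[
Y=Y(0^\pm)+\int_0^ZN_2,\qquad v=v_\pm e^{2(Z^2-L^2)}+\int_{\pm L}^Ze^{2(Z^2-\zeta^2)}(2Y+N_1)\,d\zeta .
\]
The gap condition for $v$ is a linear equation for $Y(0^-)$, with coefficient $-2\int_{-L}^Le^{-2\zeta^2}d\zeta$. This coefficient is bounded away from zero. The estimate follows because $\int_{|Z|}^\infty e^{2(Z^2-\zeta^2)}(1+\zeta)\,d\zeta$ is bounded in $Z$.
\end{proof}

\subsection{Joining the arcs}\label{sec:together}
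The outer arcs and the inner solution form an orbit with gap $j$ at $z=0$ exactly when
\[
\mathcal F(U,\bar y_0,\mu;s,r,j):=\Big(U-\mathcal L\big(N(U,\mu,r),v_\pm,j\big),\ \ \sqrt\eta\,Y(\pm L)-\bar y_\pm\Big)=0 .
\]

\begin{proposition}\label{large}
There is $c_0>0$ such that, for small $\eta>0$, $r$ and $j$, the equation $\mathcal F=0$ has exactly one solution with $\|U\|+|\bar y_0|+|\mu|\le c_0$. The solution is uniformly smooth in $(s,r,j)$. For $j=0$ and $r>0$ it gives a cycle of amplitude $rs$ on which $w$ has exactly two zeros, both simple. On this cycle $\mu=\cO(r)$ and $|y|\le Cr\sqrt{\epsilon+|x|+z^2}$.
\end{proposition}

\begin{proof}
The map $\mathcal F$ is uniformly smooth, and it is $\cO(\eta)$ at $(U,\bar y_0,\mu,r,j)=0$. Consider its derivative there with respect to $(U,\bar y_0,\mu)$, and mark increments by hats. The $U$-derivative of the first component is the identity. Setting the first component of the derivative to zero gives $\hat Y=\hat Y(0)+\hat\mu Z$, with $|\hat Y(0)|\le C(|\hat y_0|+|\hat\mu|)$. By Lemma \ref{outer}(2), the last two components then equal
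\[
-\hat y_0\pm s\hat\mu+\cO(\sqrt\eta)(|\hat y_0|+|\hat\mu|).
\]
So the derivative has a uniformly bounded inverse. The contraction principle gives existence, uniqueness and uniform smoothness.

For $r=j=0$, the solution is the closed orbit of \eqref{layer}: it has $Y\equiv0$, $\bar y_0=\mu=0$ and $|v|\le|v_\pm|=\cO(\eta)$. Hence for $j=0$ the quantities $\mu$, $\bar y_0$ and $Y/(1+|Z|)$ are $\cO(r)$. On the outer arcs it follows that $\bar y=\cO(r)$, while $|\bar x|+\bar z^2$ is bounded below. The remaining claims follow from Lemma \ref{outer}(3).
\end{proof}

The strong singular canard is the strong stable manifold of the origin for the desingularized reduced problem, whose eigenvalues are $-1$ and $-\mu$ \cite{SW}. It is therefore a smooth solution $(v_c,\bar y_c)(\bar z;\mu,r)$ of \eqref{inner0} with $\eta=0$. It satisfies $\bar y_c(0)=0$, and equals $(0,\mu\bar z)$ for $r=0$.

The equations $\bar y_c(\pm\frac12)=\bar y_\pm|_{\eta=0}$ have Jacobian rows $(-1,\pm s)$ with respect to $(\bar y_0,\mu)$ at $\bar y_0=\mu=r=0$. They determine smooth functions $\bar y_0^0(s,r)$ and $\mu^0(s,r)$. These define the singular cycles of Lemma \ref{sing}, and by scaling $\mu^0(s,r)=\overline\mu_0(rs)$.

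\begin{lemma}\label{rate}
For $j=0$, the solution of Proposition \ref{large} differs from $(v_c,\ \bar y_c/\sqrt\eta+b\sqrt\eta,\ \bar y_0^0,\ \mu^0)$ by $\cO(\eta)$, in $C^3$ with respect to $(s,r)$. Here $b=b(s,r)$ is a smooth function.
\end{lemma}

\begin{proof}
Insert $(v_c,\bar y_c+\eta b)$ into \eqref{inner0}. The residual of the first equation is
\[
\eta\,(v_c'-b\,\partial_{\bar y}\mathcal K-\partial_\eta\mathcal K)+\cO(\eta^2).
\]
Since $\partial_{\bar y}\mathcal K$ is close to $2$, we can choose $b$ so that the bracket vanishes at $\bar z=0$. The residual in the first equation of \eqref{inner} is then $\cO(\eta(1+|Z|))$. The residual of the second equation is $\cO(\eta)$, and so are the boundary residuals, by Lemma \ref{outer}(1). Thus $\mathcal F=\cO(\eta)$ at the approximate solution, in $C^3$ with respect to $(s,r)$.

This value of $\mathcal F$ equals the difference of the two solutions, multiplied by the mean of $D\mathcal F$ over the segment between them. That mean and its inverse are bounded in $C^3$, uniformly in $\eta$. The claim follows.
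\end{proof}

\subsection{Derivatives of the half-orbits}
Continue the forward and backward orbits of $\bar\omega$ to $z=0$ by \eqref{inner}. Let $\Pi_-(\theta)$ and $\Pi_+(\theta)$, respectively, be their end points in the coordinates $(v,Y)$. Let $\Lambda_-$ and $\Lambda_+$ be the integrals of the divergence over these half-orbits, taken in forward time. On the cycles, $\log\det M=\Lambda_++\Lambda_-$. There the functions $\eta\Lambda_\pm$ are uniformly smooth in $(s,r)$, and Lemmas \ref{outer} and \ref{rate} give
\begin{equation}\label{Lam}
\epsilon\Lambda_\pm=I_\pm(h)+\cO(\epsilon).
\end{equation}

\begin{lemma}\label{tame}
There is $m\geq1$ with the following properties. Let $\theta^*$ be given by Proposition \ref{large} with $j=0$.
\begin{enumerate}
\item The functions $\Pi_\pm$ and $\Lambda_\pm$ are defined for $|\theta-\theta^*|\le\eta^m$, and their derivatives up to order $8$ are $\cO(\eta^{-m})$.
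\item $|\det D_{(s,\bar y_0)}\Pi_\pm|=\eta^{-5/2}\gamma_\pm e^{\mp\Lambda_\pm}$, where $\log\gamma_\pm$ is bounded and satisfies the estimates in (1).
\item At $\theta^*$ we have $J>0$ and $\log J=\Lambda_++\cO(\log(1/\eta))$. Moreover $\log J=\log(T^2\phi)+\cO(r\eta^{-m})$, in $C^1$ with respect to $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $c_0$ and $r$ small. On $Z\le0$, and as long as $\|U\|\le2c_0$, the variational equations of any order have the form
\[
\hat v_Z=\alpha\hat v+\cO(1)\hat Y+g_1,\qquad \hat Y_Z=\cO(1)\hat v+\cO(\sqrt\eta)\hat Y+g_2,\qquad \alpha\le1-|Z| .
\]
Here $g_1,g_2$ involve only derivatives of lower order. For a large constant $C_1$, the function $W=|\hat Y|+C_1|\hat v|/(1+|Z|)$ satisfies
\[
W_Z\le\frac{CW}{1+|Z|}+C(|g_1|+|g_2|).
\]
Indeed, the total coefficient of $|\hat v|$ in $W_Z$ is negative outside a bounded interval, and $\sqrt\eta\le(1+|Z|)^{-1}$. By Gronwall's inequality and induction, all derivatives are bounded by powers of $L$. The bound on first derivatives keeps $\|U\|\le2c_0$ for $|\theta-\theta^*|\le\eta^m$, if $m$ is large. The side $Z\ge0$ is symmetric.

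(2) This is Liouville's formula. The flux density through $\Sigma$ in the coordinates $(s,\bar y_0)$ is smooth and nonzero. The flux density through $z=0$ in the coordinates $(v,Y)$ is $\eta^{5/2}$ times a smooth positive function.

(3) Put $\Delta=\Pi_+-\Pi_-$. The solution of Proposition \ref{large} satisfies $\Delta=j$. So $D_{(\bar y_0,\mu)}\Delta$ has the bounded inverse $D_j(\bar y_0,\mu)$. Together with (1), this gives $C^{-1}\le|\det D_{(\bar y_0,\mu)}\Delta|\le C\eta^{-2m}$. Differentiating $\Pi_+\circ\cP=\Pi_-$ yields
\[
J=\frac{dE}{ds}\,\frac{\det D_{(\bar y_0,\mu)}\Delta}{\det D_{(s,\bar y_0)}\Pi_+},\qquad \eta\frac{dE}{ds}=\frac{8s^3}{2s^2+\eta}.
\]
Hence $J\ne0$ and $\log|J|=\Lambda_++\cO(\log(1/\eta))$. Along the branch, the first and second derivatives of $\log|J|$ in $(s,r)$ are bounded by a power of $1/\eta$. At $r=0$ we have \eqref{J0}. The remaining claims follow after increasing $m$.
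\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{sec:complete}
\begin{lemma}\label{unique}
There is $c>0$ such that, for $0<\epsilon,h\le c$, there is at most one pair consisting of a value of $\mu$ and a $c$-simple cycle of amplitude $h$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $c\to0$ with two different pairs for the same $(\epsilon,h)$. We may assume that $\sigma\to\sigma_*\in[0,\infty]$. It suffices to show that any such sequence of cycles is eventually given by Proposition \ref{small} if $\sigma_*<\infty$, and by Proposition \ref{large} if $\sigma_*=\infty$.

Put $\rho=1+|Z|+|w|^{1/2}$. On the cycles, $\rho\asymp\sqrt{1+|X|+Z^2}$ and $\delta\rho\to0$. From $\ddot z=f_z\dot z+f_x\dot x+f_y\dot y$ we obtain, uniformly along the cycles,
\begin{equation}\label{apriori}
Y=o(\rho),\qquad w'=(2w-1)Z+o\big((1+|w|)\rho\big).
\end{equation}
At a minimum point of $w$, it follows that $Y$ and $Z$ are $o(1+\sqrt\sigma)$.

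\emph{Case $\sigma_*=\infty$.} The minimum point is $\bar\omega$ with $r=h$, $s=1$ and $\bar y_0\to0$. Lemma \ref{outer} gives $v_\pm\to0$. While $|v|\le\frac14$, \eqref{apriori} reads $v_Z=2Zv/w+o(1+|Z|)$. Integrating from $\pm L$ towards $0$ gives $v=o(1)$ on both halves. Since $\dot z$ has only two zeros, both halves lie on the single arc on which $z$ increases. They therefore meet at $z=0$. Thus $\mathcal F=0$ with $j=0$ and $\|U\|\to0$.

\emph{Case $\sigma_*<\infty$.} We first show that the cycles are bounded in $(X,Y,Z)$. Suppose $Z_{\max}\to\infty$. After the maximum of $Z$, \eqref{apriori} gives $w'\le-Z_{\max}/4$ as long as $Z\ge Z_{\max}/2$. Since $w\ge-\sigma$, this lasts for a time of at least $Z_{\max}/(2\sigma)$, which forces $w<-\sigma$. This is a contradiction. The minimum of $Z$ is bounded in the same way, in reversed time. Where $w\ge1$ we have $|dw/dZ|\le C\sqrt w$, so $w$ is bounded too. Hence $Y\to0$ uniformly.

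We use the following observation twice. Suppose periodic functions with two zeros per period converge in $C^1_{\rm loc}$ to a periodic function with two simple zeros per minimal period. Then the periods converge to that minimal period. Indeed, counting zeros bounds the periods, their limit is a positive period of the limit function, and counting zeros excludes multiples.

If $\sigma_*>0$, the minimum point tends to $(-\sigma_*,0,0)$. By the observation, $(t,Y_0,\nu)\to(T,0,0)$, and Proposition \ref{small} applies.

Let $\sigma_*=0$. Any limit of points on the cycles lies on a bounded orbit of \eqref{layer} with $Y=0$ and $w\ge0$. The only such orbit is the origin, so the cycles shrink to it. The velocity $(X',Y',Z')$ solves the variational equation. Normalize it to length one at a time when $Y'=0$. Along a subsequence it converges to a solution of $\hat X'=\hat Y-\hat Z$, $\hat Y'=0$, $\hat Z'=\hat X$ with $\hat Y=0$. So $\hat Z=\sin(t+t_0)$. Hence the period tends to $2\pi$, the normalizing factor is asymptotic to $\sigma$, and $Y'=o(\sigma)$ along the cycle. The computation that gave \eqref{nu} now shows $\nu\to0$. Again Proposition \ref{small} applies.
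\end{proof}

Fix $c$ as in Lemma \ref{unique}, and fix $\sigma_0$ large. For $\sigma\le\sigma_0$ we use Proposition \ref{small}. For $\sigma\ge\sigma_0$ we use Proposition \ref{large} with $s=1$ and $r=h$. All these cycles are $c$-simple if $h_1$ and $\epsilon_0$ are small. By Lemma \ref{unique} they form a single family. Since $J\ne0$, the implicit function theorem for the $C^{n-1}$ return map shows that the family is $C^{n-1}$. This proves item (1) of Theorem \ref{main}. Item (2) was proved in Section \ref{sec:small}.

For fixed $(s,\eta)$ and $r\to0$, Lemma \ref{unique} identifies the solution of Proposition \ref{large} with that of Proposition \ref{small}, for $\delta=r\sqrt\eta$ and $\sigma=s^2/\eta$. Lemma \ref{meln} therefore gives its Taylor coefficients in $r$. Uniform smoothness bounds the remainders:
\begin{equation}\label{taylor}
\mu=r^2\eta\,\cM(E)+\cO(r^3),\qquad \eta\log\det M=r\eta^{3/2}\,T\,\cD(E)+\cO(r^2).
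\end{equation}
These hold uniformly in $\eta$, and in $C^1$ with respect to $s$. Letting $\eta\to0$ and using Proposition \ref{mono} gives the expansion of $\overline\mu_0$ in Lemma \ref{sing}.

The difference $\mu-\overline\mu_0(rs)$ vanishes with its first $r$-derivative at $r=0$. By Lemma \ref{rate} it is therefore $\cO(\eta r^2)=\cO(\epsilon)$, and so is its $s$-derivative. By Lemmas \ref{outer}(3) and \ref{rate}, the Hausdorff distance is $\cO(r\eta\log(1/\eta))=\cO(\delta)$. For $\sigma\le\sigma_0$, both cycles lie within $\cO(\delta)$ of the origin, and $\overline\mu$, $\overline\mu_0$, $h\partial_h\overline\mu$, $h\overline\mu_0'$ are all $\cO(\epsilon)$. This proves item (3). \qed

\section{The Floquet multipliers: proof of Theorem \ref{stab}}
The first claim follows from \eqref{cramer} and $J>0$. Put $\varrho=\sqrt{\epsilon+h^2}$. For large $\sigma$ we have $dE/ds\asymp E\asymp1/\eta$ and $\delta T\asymp r$. Lemma \ref{meln} and \eqref{taylor} therefore give, on the whole branch,
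\begin{equation}\label{uniform}
\partial_E\overline\mu=\epsilon\big(\cM'(E)+\cO(\varrho)\big),\qquad \log\det M=\delta T\big(\cD(E)+\cO(\varrho(1+E))\big).
\end{equation}
On compact subsets of $E>0$, the remainders are $\cO(\delta)$ in $C^1$.

\emph{First row.} We have $\cM'=\frac14R'(\lambda\beta Q-2\kappa)$. By Proposition \ref{mono}, the last factor moves monotonically from $\frac12(\lambda\beta-4\kappa)$ to $-2\kappa$, and any zero is simple. Also $R'\ge\frac12$. The claim follows from \eqref{uniform}.

\emph{Second row.} We have $\cD(0)=\lambda$ and $\cD'/\beta\ge\frac1{16}$. So $\cD$ has a zero only if $\lambda\beta<0$, and the zero is then unique and simple. For large $E$, $|\cD|$ is at least a constant times $E$, so it dominates the remainder in \eqref{uniform}.

\emph{Third row.} We use
\[
\det(I+M)=2+2\det M-\det(I-M).
\]
For $\sigma\le\sigma_0$ this is close to $4$. Let $\sigma\ge\sigma_0$, $r=h$ and $s=1$. Here $o(1)$ denotes a term that tends to zero as $(\eta,r)\to0$, so it is small when $\sigma_0$ is large and $h_1$ is small. By \eqref{uniform} and Proposition \ref{mono},
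\begin{equation}\label{muE}
\partial_E\overline\mu=\epsilon\left(-\tfrac13\kappa+o(1)\right).
\end{equation}
The function $\partial_E\overline\mu/\epsilon=r^{-2}\partial_s\mu/(\eta\,dE/ds)$ has bounded $s$-derivatives up to order five. Its $E$-derivatives up to that order are therefore $\cO(\eta)$. Also $\log\det M=\cO(r/\eta)$, in $C^1$ with respect to $s$.

Suppose first that $r\le\eta^{m+1}$, which defines an interval of $h$. Then $\det M=1+o(1)$ in $C^1$. By \eqref{cramer}, \eqref{J0}, Lemma \ref{tame}(3) and Proposition \ref{mono},
\[
\det(I-M)=k\,(1+o(1)),\qquad \partial_E\log|\det(I-M)|=1+o(1),
\]
with $k$ as in \eqref{kdef}. So the ratio $\det(I-M)/(2+2\det M)$ is negative if $\kappa>0$. If $\kappa<0$, it is positive and has a positive derivative.

For general $r$, Lemma \ref{tame}(3) and \eqref{muE} give
\begin{equation}\label{big}
\log|\det(I-M)|=\Lambda_+-\ell+\cO(\log(1/\eta)),\qquad \Lambda_+=(2+o(1))/\eta .
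\end{equation}
If $r\ge\eta^{m+1}$, then $\ell=\cO(\log(1/\eta))$. Hence $|\det(I-M)|\gg1+\det M$, and $\det(I+M)$ has the sign of $\kappa$.

This proves the count of zeros. At the zero we have $k\asymp1$, so $E\sim\ell$, $(\eta,r)\to0$ and $k\to4$ as $\epsilon\to0$. Now insert $T\sim2\sqrt{2E}$ and $e^E=e^{2\sigma}/(1+2\sigma)$ in \eqref{kdef}. Together with \eqref{taylor}, this gives \eqref{PD}.

\emph{The saddles.} If $h^2\ge\epsilon\ell$, then $\ell\le1/\eta$, and \eqref{big} again gives $|\det(I-M)|\gg1+\det M$. So $\operatorname{tr}M=-\det(I-M)(1+o(1))$ has the sign of $\kappa$, and the multipliers are real with $|m_-|<1<|m_+|$. Furthermore, $m_+=(1+o(1))\operatorname{tr}M$ and $m_+m_-=e^{\Lambda_++\Lambda_-}$. The asymptotics follow from \eqref{big} and \eqref{Lam}. \qed

\section{The limiting return map: proof of Theorem \ref{limit}}\label{sec:limit}
\subsection{Convergence}
Let $E_0$ correspond to $k$, which ranges over a compact set. Then $E_0\sim\ell$ and $e^{-E_0}\asymp\epsilon\sqrt\ell$. Choose $\eta\sim2/\ell$ so that $s=1+\cO(\eta)$ for bounded $E-E_0$. Then $r\asymp\delta\sqrt\ell$.

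We consider values of $Y_0$ and $\mu$ that are bounded by $\delta$ times a power of $\ell$. All such parameters lie in the neighbourhood of $\theta^*=(s,0,0,0)$ given by Lemma \ref{tame}. We call a function of $(E,Y,\mu,r)$ \emph{tame} if its derivatives up to order six are bounded by a power of $\ell$.

For $\mu=r=0$, the variable $Y$ is constant along orbits. Hence the $Y$-component $Y_\pm$ of $\Pi_\pm$ is close to $Y_0$ in $C^1$, and we may use $(E,Y_\pm)$ as coordinates on $\Sigma$. Write the $v$-component of $\Pi_\pm$ as $V_\pm(E,Y_\pm,\mu)$, and write $Y_-=Y_++K(E,Y_+,\mu)$. In the coordinates $(E,Y)=(E,Y_+)$, the return map $(E,Y)\mapsto(\tilde E,\tilde Y)$ is given by
\begin{equation}\label{cross}
\tilde Y=Y+K(E,Y,\mu),\qquad V_+(\tilde E,\tilde Y,\mu)=V_-(E,\tilde Y,\mu).
\end{equation}
The functions $K$ and $V_\pm$ are tame by Lemma \ref{tame}(1). The functions $\log|\partial_EV_\pm|$ are tame by Lemma \ref{tame}(2), since $\partial_EV_\pm$ is the Jacobian of $\Pi_\pm$ in the coordinates $(E,Y_\pm)$ up to a factor of $\pm1$.

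Let $(\overline Y(E),\overline\mu(E))$ denote the branch. Put $\mu=\overline\mu(E_0)$ and
\[
E=E_0-\log q,\qquad Y=\overline Y(E_0)-\frac{e^{-E_0-1}}{2\sqrt{2\pi}}\,p .
\]
We write $\cO^*(a)$ for a function of $(q,p,E_0)$ that is bounded in $C^4$ by $a$ times a power of $\ell$. We write $o(1)$ for a function that tends to zero in $C^4$. By Proposition \ref{large}, $\overline Y$ and $\overline\mu$ are $\cO^*(\delta)$. So a tame function differs by $\cO^*(\delta)$ from its value at $Y=\mu=r=0$.

At $Y=\mu=r=0$ we have $V_\pm=-u_0/2$, where $u_0$ is the small root of $ue^{-u}=e^{-E-1}$. Applying the last remark to $\log|\partial_EV_\pm|$ gives
\begin{equation}\label{VE}
\partial_EV_\pm=\tfrac12e^{-E-1}(1+\cO^*(\delta)).
\end{equation}
At the same point, the $Y$-derivative of $v$ solves $\hat v_Z=Z\hat v/w^2+1/w$, with $w=\frac12+\cO(\eta)$ and bounded data at $Z=\pm L$. Hence $\hat v(0^\pm)\to\mp\sqrt{\pi/2}$. Since $\partial_E\partial_YV_\pm=\partial_EV_\pm\,\partial_Y\log|\partial_EV_\pm|=\cO^*(\epsilon)$, we obtain
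\begin{equation}\label{VY}
\partial_YV_\pm=\mp\sqrt{\pi/2}+o(1).
\end{equation}
By \eqref{VE} and \eqref{VY}, the second equation in \eqref{cross}, multiplied by $e^{E_0+1}$, becomes
\[
\tfrac12(1-\tilde q)+\tfrac14\tilde p=\tfrac12(1-q)-\tfrac14\tilde p+o(1).
\]
Thus $\tilde q=q+\tilde p+o(1)$.

Next, differentiate $V_+=V_-$ along the branch. By \eqref{muE}, \eqref{VE} and \eqref{VY}, we get $\overline Y{}'=\cO^*(\epsilon)$. For $r=0$, $K$ equals $\mu/2$ times the time of flight. So $\partial_YK=\cO^*(\delta)$ and $\partial_\mu K=T/2+\cO^*(\delta)$. Since $K$ vanishes on the branch,
\[
K=\tfrac12T(E)\big(\overline\mu(E_0)-\overline\mu(E)\big)+\cO^*(\epsilon\delta)=\tfrac16\kappa\epsilon\,T(E_0)\,(-\log q+o(1)).
\]
Here we used \eqref{muE} and the remark after it. We also used that $\sqrt\eta\,T$ is uniformly smooth in $s$, so that the $E$-derivatives of $\log T$ are $\cO(\eta)$. The first equation in \eqref{cross} now reads $\tilde p=p-k\log q+o(1)$. Finally, the derivatives of $\log|k|-E_0$ tend to zero, so $k$ may replace $E_0$ as the parameter.

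\subsection{Period doubling}
The orbits of $\cP_k$ are the positive solutions of
\begin{equation}\label{rec}
q_{i+1}-2q_i+q_{i-1}=-k\log q_i,\qquad p_i=q_i-q_{i-1}.
\end{equation}
Let $k>0$, and consider the four equations for an orbit of period two. Three of them give $p_2=-p_1=q_2-q_1$ and $q_1q_2=1$, and they are nondegenerate in $(p_1,p_2,q_1q_2)$. With $t=\frac12\log(q_2/q_1)$, the fourth is $4\sinh t-kt=0$.

The same elimination applies to the true return map, and it respects the exchange of the two points. It leaves an odd equation in $t$ that is $C^4$-close to this one. After division by $t$, we find that the doubled cycles form an even curve $k=k_\epsilon(t)$. On compact intervals, this curve is $C^3$-close to $4\sinh t/t=4+\frac23t^2+\cO(t^4)$. At $t=0$ the fixed point has a multiplier $-1$, so $k_\epsilon(0)$ is the period doubling of Theorem \ref{stab}.

Along the limiting curve,
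\[
\det(I+D\cP_k^2)=\Big(2-\frac k{q_1}\Big)\Big(2-\frac k{q_2}\Big)=4-\frac{16\sinh t\,(t\cosh t-\sinh t)}{t^2}.
\]
The last fraction is a power series in $t^2$ with positive coefficients and no constant term. So there is exactly one positive zero, and it is simple. Numerically it lies at $t\approx0.797$, where $k_2=4\sinh t/t\approx4.44$. This proves item (1).

\subsection{Positive entropy}
We use the anti-integrable limit of \cite{AA}. Choose any bi-infinite word in the letters $\mathsf a,\mathsf b$ that contains neither $\mathsf{aa}$ nor $\mathsf{bbb}$. Put $q_i=k^{-\xi_i}$ at the letters $\mathsf a$, and $q_i=\xi_i\,k\log k$ at the letters $\mathsf b$, with $\xi_i\in[\frac14,3]$. Divide \eqref{rec} by $k\log k$. As $k\to\infty$, the equations converge in $C^1$, uniformly in $i$ and in the word, to the following linear system:
\begin{itemize}
\item at an isolated $\mathsf b$: $2\xi_i=1$;
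\item at a pair $\mathsf{bb}$: $2\xi_i-\xi_{i+1}=2\xi_{i+1}-\xi_i=1$;
\item at an $\mathsf a$: $\xi_i=\xi_{i-1}+\xi_{i+1}$.
\end{itemize}
This system is uniformly invertible on bounded sequences, and its solution takes values in $[\frac12,2]$. So for large fixed $k$, each word is realized by an orbit of $\cP_k$. These orbits lie in a fixed compact set, and their linearizations are uniformly invertible on bounded sequences.

By the implicit function theorem, all these orbits persist under small $C^1$ perturbations. The closure of their union is a compact invariant set on which $q$ stays away from $1$. The sign of $q-1$ maps it onto the subshift of admissible words, which has positive entropy. This proves item (2). \qed

\section{Discussion}
Our constants can be compared with the normal form of \cite{GM},
\[
\epsilon\dot x=y-x^2,\qquad \dot y=z-x,\qquad \dot z=-\mu-ax-by-cz .
\]
After a parameter-dependent linear change of variables and time, it takes the form \eqref{fast} with
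\[
\lambda=-(a+c),\qquad \beta=-2a,\qquad \kappa=a^2+ac+b,\qquad \lambda\beta-4\kappa=-2(a^2+ac+2b).
\]
The last two expressions vanish on the loci where \cite{GM} reports canard explosions and generalized Hopf bifurcations, respectively. For the parameter values of \cite[Section 2]{GM}, our table predicts no fold, one torus bifurcation and one period doubling. This agrees with the computations there.

Some questions remain open. We have not tried to minimize the number $n$ of derivatives. We have not computed the Lyapunov coefficient of the torus bifurcation. Theorem \ref{limit} accounts for the near conservation of area seen in \cite{Z} and gives the first two doublings, but it does not prove an infinite cascade.

\appendix
\section{Proof of Proposition \ref{mono}}\label{app}
Put $a=A'=T/2$, and let $b(t)=\frac12-\frac1t+\frac1{e^t-1}$. Then $b(0)=0$ and $b(\infty)=\frac12$. Also $0<b'\le\frac1{12}$, as one sees from
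\[
b'(t)=\frac1{t^2}-\frac1{4\sinh^2(t/2)},\qquad b(t)=\sum_{i\ge1}\frac{2t}{t^2+4\pi^2i^2}.
\]
Binet's first formula \cite[\S12.31]{WW} states that $\Gamma(s)=\sqrt{2\pi}\,s^{s-1/2}e^{-s}\exp\int_0^\infty t^{-1}b(t)e^{-st}dt$. The Laplace transform of $a$ is therefore
\[
\hat a(s)=\iint e^{-sE}\,\frac{dZ\,du}u=\sqrt{\frac\pi{2s}}\,e^ss^{-s}\,\Gamma(s)=\frac\pi s\exp\int_0^\infty\frac{b(t)}te^{-st}dt .
\]
In particular, $B(\infty)=2\hat a(1)=e\sqrt{2\pi}$. Expanding the exponential shows that $a(0)=\pi$ and $a'>0$. Differentiation gives $(s\hat a)'=-s\hat b\hat a$, which means
\begin{equation}\label{conv}
Ea'(E)=\int_0^Eb'(t)\,a(E-t)\,dt .
\end{equation}

Let $\tau=a'/a$. By \eqref{conv}, $0<\tau\le b(E)/E\le\min\{\frac1{12},\frac1{2E}\}$. Since $R\le E$, it follows that $R'=1-\tau R\in[\frac12,1]$. As $\tau\to0$, dominated convergence in \eqref{conv} gives $E\tau\to\frac12$. Hence $R/E\to\frac23$ by l'H\^opital's rule, and $R'\to\frac23$. Rescaling $(Z,\xi)$ by $(\sqrt E,E)$ shows that $A\sim\frac23\sqrt2E^{3/2}$. So $T=2A/R\sim2\sqrt{2E}$.

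Differentiating \eqref{conv} gives $0\le(Ea')'\le a/12$. Since $E\tau'=(Ea')'/a-\tau-E\tau^2$, we get $-\frac32\tau\le E\tau'\le\frac1{12}-\tau$. Now $R''/R'=-\tau-\frac R{ER'}E\tau'$ and $0<\frac R{ER'}\le2$. Therefore
\begin{equation}\label{Rpp}
\tau-\tfrac16\le R''/R'\le2\tau\le\tfrac16 .
\end{equation}

From \eqref{TRP} we have $\phi'=1+(1-\tau)\phi$ and $P'=(R-P)/\phi$. Put $S=(R-P)/R'=\phi Q$. Then $(BR'S)'=BR'$. We compare $S$ with $S_0=\phi/(2+\frac56\phi)$. By \eqref{Rpp} and $\phi'\le1+\phi$,
\[
\frac{(BR'S_0)'}{BR'}=S_0'+\frac{S_0}\phi+S_0\frac{R''}{R'}\le\frac{2+2\phi}{(2+\frac56\phi)^2}+\frac{1+\frac16\phi}{2+\frac56\phi}<1 .
\]
The last inequality is equivalent to $2+2\phi<(2+\frac56\phi)(1+\frac23\phi)$, which holds for $\phi>0$. Integrating from $0$ gives $S>S_0$ for $E>0$. Using \eqref{Rpp} once more,
\[
\phi^2Q'=\phi-S\Big(2+\phi\Big(1-\tau+\frac{R''}{R'}\Big)\Big)\le\phi-S\left(2+\tfrac56\phi\right)<0 .
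\]
Finally, $R\sim E$ and $P\sim E/2$ as $E\to0$, so $Q(0)=\frac12$. Since $\phi$ grows exponentially, $Q(\infty)=0$. It follows that $(R-P)'=R'(1-Q)\ge\frac14$. \qed

\end{document}
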